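\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\ba}{{\boldsymbol a}}
\newcommand{\bb}{{\boldsymbol b}}
\newcommand{\bd}{{\boldsymbol d}}
\newcommand{\be}{{\boldsymbol e}}
\newcommand{\bg}{{\boldsymbol g}}
\newcommand{\bh}{{\boldsymbol h}}
\newcommand{\bv}{{\boldsymbol v}}
\newcommand{\w}{{\boldsymbol w}}
\newcommand{\y}{{\boldsymbol y}}
\newcommand{\al}{{\boldsymbol\alpha}}
\newcommand{\bbeta}{{\boldsymbol\beta}}
\newcommand{\bxi}{{\boldsymbol\xi}}
\newcommand{\ta}{{\tilde{\ba}}}
\newcommand{\ha}{{\hat{\ba}}}
\newcommand{\als}{{\hat{\ba}_{\mathrm{LS}}}}
\newcommand{\X}{{\bf X}}
\newcommand{\bS}{{\bf S}}
\newcommand{\W}{{\bf W}}
\newcommand{\I}{{\bf I}}
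\newcommand{\D}{{\bf D}}
\newcommand{\B}{{\bf B}}
\newcommand{\bL}{{\bf L}}
\newcommand{\bH}{{\bf H}}
\newcommand{\T}{{\bf T}}
\newcommand{\U}{{\bf U}}
\newcommand{\V}{{\bf V}}
\newcommand{\Sig}{{\boldsymbol\Sigma}}
\newcommand{\Gam}{{\boldsymbol\Gamma}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\jal}{\langle\al\rangle}

\begin{document}

\title{Stein's Phenomenon in Autoregression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem of estimating the $k$ coefficients of a Gaussian autoregression from $n$ samples. With fixed regressors, the least-squares estimator is inadmissible as soon as $k \ge 3$. When the regressors are past values of the signal, Stein-type improvements have been supported only by asymptotics and simulation. We settle the finite-sample question, and show that the answer depends on the length of the record. Least squares is admissible under prediction loss if $n \ge k(k+3)/2$, and under squared error if $n \ge k(k+7)/2$, whatever the initial values. Both thresholds are exact: for a system initially at rest, with known noise variance, least squares is inadmissible at every smaller $n \ge k+2$. Furthermore, an estimator which is no worse than least squares for all models with poles in a disk of radius $r>1$ can gain only an exponentially small amount, on average, over the stable models.
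\end{abstract}

\section{Introduction}
\label{se:intro}

Fitting an autoregressive (AR) model to an observed signal is a basic task in spectral analysis, system identification and forecasting. In this model, each sample is a linear combination of the $k$ preceding samples, to which Gaussian noise is added. The coefficients are unknown and deterministic, and are to be estimated from a record of length $n$. The standard solution is the {\it least-squares} (LS) estimator \cite{mann43}, which also maximizes the likelihood given the initial values.

The risk, or expected loss, of an estimator depends on the true coefficients, so that estimators are only partially ordered. One estimator {\it dominates} another if its risk is nowhere higher and somewhere lower, and an estimator which cannot be dominated is {\it admissible}. In regression with fixed regressors, LS is admissible if and only if there are at most two coefficients \cite{stein56,james61}, however many measurements are taken. Similar improvements are available for random regressors which are independent of the noise \cite{baranchik73}.

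It is natural to expect the same behavior in autoregression, and several results point in this direction. Koul and Saleh \cite{koul93} compared shrinkage estimators of AR coefficients with their unshrunk versions in terms of asymptotic distributional risk. Tanaka and Komaki \cite{tanaka08} found a superharmonic prior for the AR(2) model, which improves asymptotically on the Jeffreys prior. Hansen \cite{hansen14} showed numerically that shrinkage improves on LS in the near-unit-root limit. Manton, Krishnamurthy and Poor \cite{manton98} proposed a James--Stein version of the Yule--Walker equations, which they present as a heuristic. However, none of these works determines whether LS can be dominated at a given $n$, and to our knowledge this question has remained open. The obstacle is that the regressors are built from the noise itself. One cannot condition on them, and the LS estimate is neither Gaussian nor unbiased.

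In this paper, we answer the question for the two standard quadratic losses. We show that Stein's phenomenon occurs in autoregression, but ends at a finite record length. For a system initially at rest, with known noise variance and $n \ge k+2$, the LS estimator is admissible if and only if
\begin{equation} \label{eq:threshold}
n \ge n_* = \begin{cases} k(k+3)/2 & \text{under prediction loss,} \\ k(k+7)/2 & \text{under squared error.} \end{cases}
\end{equation}
Admissibility for $n \ge n_*$ continues to hold for arbitrary initial values and for unknown variance. Thus, whatever the order of the model, no Stein-type estimator dominates LS on a long record.

The admissibility proof uses the method of Blyth \cite{blyth51}, in the form developed by Eaton \cite{eaton92,eaton01} following Brown's link between admissibility and recurrence \cite{brown71}. The inadmissibility proof reduces risk improvement to a divergence inequality, as in the work of Stein \cite{stein81} and Brown \cite{brown79}. The new ingredient in both directions is an analysis of the rare records in which the noise fails to excite one of the modes of the system.

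The problem is formulated in Section~\ref{se:model}. Section~\ref{se:adm} proves admissibility for $n \ge n_*$, and Section~\ref{se:dom} constructs a dominating estimator for $n<n_*$. In Section~\ref{se:stein}, we bound the gain available when dominance is required only near the stability region. The scope of the results is discussed in Section~\ref{se:discuss}.

We use boldface lowercase letters for vectors and boldface uppercase letters for matrices. The $i$th unit vector is $\be_i$, $\|\cdot\|$ is the Euclidean norm, $\|\bv\|^2_\W = \bv^T\W\bv$, and $\langle\bv\rangle = 1+\|\bv\|$. We write $(x)_+=\max(x,0)$, and denote the standard normal density by $\phi$. The notation $E\{Y; {\cal A}\}$ stands for the expectation of $Y$ times the indicator of ${\cal A}$. Finally, $c$ and $C$ are positive constants which may change from line to line.

\section{Autoregressive Estimation}
\label{se:model}

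Suppose that we observe
\begin{equation} \label{eq:model}
y_t = a_1 y_{t-1} + \cdots + a_k y_{t-k} + w_t, \qquad t=1,\ldots,n,
\end{equation}
where $\ba \in \RR^k$ is unknown, the $w_t$ are independent standard normal variables, and the initial values $y_0,\ldots,y_{1-k}$ are known constants. The system is {\it initially at rest} if these constants are zero. In that case the first equation does not involve $\ba$. We assume $n \ge k+2$, so that there are more informative equations than unknowns.

In matrix form, $\y = \X\ba+\w$, where $X_{tj} = y_{t-j}$. The determinant of rows $2,\ldots,k+1$ of $\X$ is a monic polynomial of degree $k$ in $y_1$. Hence $\bS = \X^T\X$ is almost surely invertible, and the LS estimator is
\begin{equation}
\als = \bS^{-1}\X^T\y = \ba + \bS^{-1}\X^T\w .
\end{equation}
The density of $\y$ is $(2\pi)^{-n/2}\exp(-\|\y-\X\ba\|^2/2)$, which is positive everywhere.

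The risk of an estimator $\ha$ is $R(\ha,\ba) = E_\ba\{\|\ha-\ba\|_\W^2\}$. The choice $\W=\bS$ gives the {\it prediction loss} $\|\X\ha-\X\ba\|^2$, and $\W=\I$ gives the {\it squared error}. To treat the two together, we set $q=0$ in the first case and $q=2k$ in the second. The threshold \eqref{eq:threshold} is then
\begin{equation}
n_* = k+Q+q, \qquad Q = k(k+1)/2 .
\end{equation}

The {\it poles} of the model are the roots of $P_\ba(x) = x^k - \sum_j a_j x^{k-j}$, and $\rho(\ba)$ denotes their largest modulus. We also use the reversed polynomial $A_\ba(z) = 1-\sum_j a_j z^j$. Since $|a_j| \le \binom{k}{j}\rho(\ba)^j$, the sets $\{\rho \le r\}$ are compact. The dilation
\begin{equation}
\D_\lambda = \diag(\lambda,\lambda^2,\ldots,\lambda^k)
\end{equation}
multiplies every pole by $\lambda$, and multiplies volumes by $\lambda^Q$.

The value of $n_*$ has an informal explanation. An unstable mode grows geometrically from a random amplitude, so its pole is usually estimated with great accuracy \cite{anderson59}. A pole of size $\lambda$ remains uncertain only if that amplitude nearly vanishes, which has probability about $\lambda^{-(n-k)}$. The loss is then of order $\lambda^q$, and the models with poles of size $\lambda$ fill a volume of order $\lambda^Q$. The cost of truncating the flat prior at scale $\lambda$ is the product of these factors, namely $\lambda^{n_*-n}$. The next two sections make this balance rigorous.

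\section{Admissibility for Long Records}
\label{se:adm}

Our first theorem shows that LS cannot be improved once the record length reaches $n_*$.

\begin{theorem} \label{th:adm}
Suppose $n \ge n_*$, and let the initial values be arbitrary. If $R(\ha,\ba) \le R(\als,\ba)$ for all $\ba \in \RR^k$, then $\ha=\als$ almost everywhere. In particular, the LS estimator is admissible.
\end{theorem}

Note that the theorem also gives admissibility when the noise variance is unknown. An estimator which is no worse than LS for every variance is no worse for variance one, and therefore coincides with LS\@.

In this section, all constants depend only on $k$. Under the flat prior on $\RR^k$, the posterior distribution of $\ba$ is ${\cal N}(\als,\bS^{-1})$. Let
\begin{equation}
\ta = \als + \bS^{-1/2}\bxi
\end{equation}
be a draw from this posterior, where $\bxi \sim {\cal N}({\bf 0},\I)$ is independent of $\w$. Expectations $E_\ba$ are taken over both $\w$ and $\bxi$. Under the measure $\int E_\ba\{\cdot\}\,d\ba$, the vectors $\ba$ and $\ta$ are independent and identically distributed given $\y$, so their roles may be interchanged.

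The proof of Theorem~\ref{th:adm} relies on the following version of Eaton's inequality \cite{eaton92,eaton01}. We include the short argument because our $\W$ may depend on the data.

\begin{lemma}[Eaton] \label{le:eaton}
Let $f$ be a nonzero continuous function of compact support, such that $\int f^2(\ba) R(\als,\ba)\,d\ba<\infty$. Then, for any estimator $\ha$,
\begin{equation}
\int f^2(\ba)\,[R(\als,\ba)-R(\ha,\ba)]\,d\ba \le {\cal E}(f) \triangleq \int E_\ba\left\{\|\ba-\ta\|_\W^2\,(f(\ba)-f(\ta))^2\right\} d\ba .
\end{equation}
\end{lemma}

\begin{proof}
Let $E_\y$ denote expectation given $\y$ under the flat prior. The left side is largest for the Bayes estimator $\ha_f = E_\y\{\ba f^2\}/E_\y\{f^2\}$. Its value is then the integral of $E_\y\{f^2\}\|\ha_f-\als\|_\W^2$ against the marginal measure of $\y$. Now
\[
2E_\y\{f^2\}(\ha_f-\als) = E_\y\{(\ba-\ta)(f(\ba)-f(\ta))(f(\ba)+f(\ta))\}.
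\]
The claim follows from the Cauchy--Schwarz inequality and the bound $E_\y\{(f(\ba)+f(\ta))^2\} \le 4E_\y\{f^2\}$.
\end{proof}

We will choose $f$ to be a function of $\rho(\ba)$, and must therefore bound the amount by which a posterior draw can underestimate the largest pole. Write $\rho=\rho(\ba)$, $\tilde\rho=\rho(\ta)$, $\tilde\w=\y-\X\ta$, and
\[
\Delta = (\log(\rho/\tilde\rho))_+, \qquad K = 1+\|\w\|+\|\bxi\| .
\]
Both $\|\tilde\w\|$ and $\|\X(\ba-\ta)\|$ are at most $K$.

\begin{proposition} \label{pr:jump}
For any measurable function $F \ge 0$,
\begin{equation} \label{eq:jump}
\int_{\rho \ge 1} F(\rho)\,\rho^q\, E_\ba\{K^2\Delta^2(1+\Delta)^3\}\,d\ba \le Cn^4\int_1^\infty F(x)\,x^{n_*-n}(1+\log x)\,\frac{dx}{x}.
\end{equation}
\end{proposition}

To prove the proposition, we first show that an affine function is rarely much smaller at $\ta$ than at $\ba$.

\begin{lemma} \label{le:small}
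Fix $\ba$, and let $\ell$ be a complex-valued affine function with $\ell(\ba)\ne0$. Let $U = |\ell(\ta)/\ell(\ba)|$. Then, for all $b>0$,
\begin{align}
E_\ba\{K^4\min(1,b^2/U^2) \mid \y\} &\le C\langle\w\rangle^5\min(1,b), \label{eq:small1}\\
E_\ba\{K^4U^{-1/2} \mid \y\} &\le C\langle\w\rangle^5. \label{eq:small2}
\end{align}
\end{lemma}

\begin{proof}
Both bounds follow by integrating, over level sets, the inequality
\begin{equation} \label{eq:small0}
E_\ba\{K^4; U \le x \mid \y\} \le C\langle\w\rangle^5\min(1,x).
\end{equation}
This inequality is trivial for $x>1/2$, so let $x \le 1/2$. Replacing $\ell$ by the real part of $\ell/\ell(\ba)$ can only enlarge the event, so we may assume that $\ell$ is real and $\ell(\ba)=1$. Let $\sigma$ be the standard deviation of $\ell(\ta)$ given $\y$. On the event $U \le x$,
\[
1/2 \le |\ell(\ba)-\ell(\ta)| \le \sigma\|\X(\ba-\ta)\| \le \sigma K,
\]
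so that $K^4 \le 2\sigma K^5$. The event also confines one standard normal component of $\bxi$ to an interval of length $2x/\sigma$. Integrating over $\bxi$ gives \eqref{eq:small0}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:jump}]
For almost every $\ba$, the pole $\mu$ of largest modulus is simple and is unique up to conjugation. Define
\[
\gamma(\ba) = |P_\ba'(\mu)|/\rho^{k-1} \in (0,2^{k-1}].
\]
Fix such an $\ba$ with $\rho \ge 1$. We need only consider the event $\tilde\rho<\rho$.

Let $y(z) = \sum_{t=1-k}^n y_t z^{t-1}$. Let $w(z)$ and $\tilde w(z)$ consist of the terms of degree less than $n$ in $A_\ba(z)y(z)$ and $A_\ta(z)y(z)$, respectively. For $1\le t\le n$, their coefficients of $z^{t-1}$ are $w_t$ and $\tilde w_t$. The remaining coefficients of $w(z)$ are nonrandom. Both $A_\ta w$ and $A_\ba\tilde w$ agree with $A_\ba A_\ta y$ in degrees less than $n$, so that
\[
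A_\ta(z)w(z)-A_\ba(z)\tilde w(z) = \sum_{j=1}^k\sum_{t=n-j+1}^n (a_j\tilde w_t-\tilde a_jw_t)\,z^{t-1+j}.
\]
We substitute $z=1/\mu$, at which $A_\ba$ vanishes. Since $|a_j|$ and $|\tilde a_j|$ are at most $C\rho^j$, we obtain
\begin{equation} \label{eq:root}
|A_\ta(1/\mu)| \le CKY, \qquad Y \triangleq \frac{\rho^{k-n}}{|w(1/\mu)|}.
\end{equation}

Suppose first that $\rho/2 \le \tilde\rho<\rho$. Then $\Delta \le 2(\rho-\tilde\rho)/\rho \le 1$. Every root of $P_\ta$ is at distance at least $\rho-\tilde\rho$ from $\mu$, and therefore
\[
|P_\ta'(\mu)| \le \frac{k|P_\ta(\mu)|}{\rho-\tilde\rho} = \frac{k\rho^k|A_\ta(1/\mu)|}{\rho-\tilde\rho}.
\]
With $U = |P_\ta'(\mu)/P_\ba'(\mu)|$, it follows from \eqref{eq:root} that $\Delta \le CK\min(1,Y/(\gamma U))$. Since $P_\ta'(\mu)$ is affine in $\ta$, \eqref{eq:small1} shows that this case contributes at most $C\langle\w\rangle^5\min(1,Y/\gamma)$ to $E_\ba\{K^2\Delta^2(1+\Delta)^3\mid\y\}$.

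Suppose next that $\tilde\rho<\rho/2$. Then $|A_\ta(1/\mu)| \ge 2^{-k}$, so \eqref{eq:root} implies $1 \le CK\min(1,Y)$. Since $\sum_j a_j\mu^{-j}=1$, there is an index $j$, depending only on $\ba$, for which $|a_j| \ge (\rho/2)^j$. With $U=|\tilde a_j/a_j|$, we have $U \le Ce^{-\Delta}$, and hence $\Delta^2(1+\Delta)^3 \le CU^{-1/2}$. By \eqref{eq:small2}, this case contributes at most $C\langle\w\rangle^5\min(1,Y)$.

Both contributions are bounded by $C\langle\w\rangle^5\min(1,Y)/\gamma$. The real part of $w(1/\mu)$ equals $w_1$ plus a term independent of $w_1$. Furthermore, $\int_{-1}^1\min(1,\epsilon/|x|)\,dx = 2\epsilon(1+\log(1/\epsilon))$ for $\epsilon\le1$. Taking $\epsilon=\rho^{k-n}$ and integrating first over $w_1$, we conclude that
\begin{equation} \label{eq:pointwise}
E_\ba\{K^2\Delta^2(1+\Delta)^3\} \le Cn^4\rho^{k-n}(1+\log\rho)/\gamma(\ba).
\end{equation}

It remains to integrate $1/\gamma$. Recall that the Jacobian of the multiplication of two monic polynomials is, up to sign, their resultant. If $\mu$ is real, write $P_\ba(x)=(x-\mu)G(x)$. The map $(\mu,G)\mapsto\ba$ then has Jacobian $|G(\mu)|=|P_\ba'(\mu)|$. If $\mu$ is not real, write $P_\ba(x)=(x-\mu)(x-\bar\mu)G(x)$. The Jacobian is then $4|\mathrm{Im}\,\mu|\,|G(\mu)|^2 = 2|G(\mu)|\,|P_\ba'(\mu)|$. In both cases the Jacobian cancels the singularity of $1/\gamma$, so the measure $d\ba/\gamma(\ba)$ is finite on $\{1\le\rho\le2\}$.

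Since $\gamma$ is invariant under $\D_\lambda$, the image of this measure under $\rho$ is $Cx^{Q-1}dx$. Integrating \eqref{eq:pointwise} now yields \eqref{eq:jump}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:adm}]
We first verify that the risk of LS is locally integrable. Under prediction loss it is at most $n$. Under squared error it is at most $E_\ba\{\|\ba-\ta\|^2\}$. Fix $r\ge1$. The region $\{\rho\le r,\ \tilde\rho\le er\}$ makes a finite contribution to the integral of this quantity. By symmetry and Proposition~\ref{pr:jump}, the region $\{\rho\le r,\ \tilde\rho>er\}$ contributes at most
\[
C\int_{\rho>er}\rho^{2k}\,\mathrm{Pr}_\ba\{\Delta\ge\log(\rho/r)\}\,d\ba \le Cn^4\int_{er}^\infty\frac{1+\log x}{\log^5(x/r)}\,\frac{dx}{x}<\infty .
\]

Now let $f$ be constant on $\{\rho\le1\}$. When $\tilde\rho\le\rho$ and $\rho\ge1$, we have $\|\ba-\ta\|_\W^2 \le CK^2\rho^q$ for either loss. Thus, by symmetry,
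\begin{equation} \label{eq:energy}
{\cal E}(f) \le C\int_{\rho\ge1}\rho^q\,E_\ba\{K^2(f(\ba)-f(\ta))^2;\ \tilde\rho\le\rho\}\,d\ba .
\end{equation}
Let $V=1+(\log\rho)_+$ and $\tilde V=1+(\log\tilde\rho)_+$, and choose $f_L(\ba)=(1-L^{-1}\log V)_+$ for $L>0$. If $\tilde\rho\le\rho$, then $0\le V-\tilde V\le\Delta$, and so $1/\tilde V\le(1+\Delta)/V$. The difference $|f_L(\ba)-f_L(\ta)|$ is at most $\Delta/(L\tilde V)$, and it vanishes unless $\tilde V<e^L$. Therefore
\[
(f_L(\ba)-f_L(\ta))^2 \le \frac{\Delta^2(1+\Delta)^3}{L^2V^2}\min(1,e^L/V).
\]
Since $n\ge n_*$, \eqref{eq:energy} and Proposition~\ref{pr:jump} give
\[
{\cal E}(f_L) \le \frac{Cn^4}{L^2}\int_1^\infty\min(1,e^L/V)\,\frac{dV}{V} = \frac{Cn^4(L+1)}{L^2}.
\]

Suppose that $\ha$ is nowhere worse than LS\@. By the parallelogram law, the estimator $(\ha+\als)/2$ improves on LS by at least $\frac14E_\ba\{\|\ha-\als\|_\W^2\}$. Applying Lemma~\ref{le:eaton} to it, we have
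\[
\frac14\int_{\rho\le1}E_\ba\{\|\ha-\als\|_\W^2\}\,d\ba \le {\cal E}(f_L).
\]
The right side tends to zero as $L\to\infty$. Since the density of $\y$ is positive, $\ha=\als$ almost everywhere.
\end{proof}

\section{A Dominating Estimator for Short Records}
\label{se:dom}

We now show that the threshold of Theorem~\ref{th:adm} cannot be lowered.

\begin{theorem} \label{th:dom}
Suppose that the system is initially at rest and $k+2\le n<n_*$. Then, there is an estimator whose risk is strictly lower than that of LS at every $\ba$ for which the latter is finite. The LS estimator is inadmissible.
\end{theorem}

Under prediction loss the risk of LS is always finite, so the improvement is strict everywhere. Under squared error, the second assertion follows from the first unless the risk of LS is infinite everywhere. In that case LS is dominated by the estimator ${\bf 0}$.

\subsection{Motivation}

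Consider estimators of the form $\ha=\als+\W^{-1}\bS\bg$, where $\bg$ is a function of $\y$. Since $\bS(\als-\ba)=\X^T\w$, we have
\begin{equation} \label{eq:diff}
R(\ha,\ba)-R(\als,\ba) = 2I(\bg)+N(\bg)
\end{equation}
whenever $R(\als,\ba)$ and $N(\bg)$ are finite, where
\[
I(\bg)=E_\ba\{\w^T\X\bg\}, \qquad N(\bg)=E_\ba\{\|\bS\bg\|^2_{\W^{-1}}\}.
\]
We will build $\bg$ from corrections acting at different scales $\lambda$. At scale $\lambda$, define
\[
\al=\D_\lambda^{-1}\ba, \qquad \hat\al=\D_\lambda^{-1}\als, \qquad \X_\lambda=\X\D_\lambda, \qquad \Sig=(\X_\lambda^T\X_\lambda)^{-1}.
\]
The score with respect to $\al$ is $\X_\lambda^T\w$. Hence, for any bounded statistic $\bh$,
\begin{equation} \label{eq:score}
I(\D_\lambda\bh)=\dv_\al E_\ba\{\bh\}.
\end{equation}

We therefore want the mean of $\bh$ to be an inward-pointing vector field, while keeping $N$ small. On typical records, any displacement of $\hat\al$ is very costly. The main correction will thus act only when the data reveal one weakly excited mode, and will essentially move only the pole of that mode. A second, much smaller correction absorbs the errors left by the first.

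\subsection{Construction}

From here to the end of the section, $\lambda$ is sufficiently large. Constants may depend on $n$, $k$ and the fixed functions chosen below, but not on $\lambda$ or $\al$. The notation $\tO(x)$ indicates a quantity bounded by $Cx(\log\lambda)^C$. A quantity is {\it negligible} if it is $O(\lambda^{-j}\jal^{-j})$ for every $j$. We set
\[
m=n-k+1, \qquad \nu=m-2\ge1, \qquad s=\lambda^{-1/4}, \qquad p=\lambda^{-(n-k)}/s, \qquad u=\lambda y_1=\lambda w_1 .
\]

Choose $\al_0$ and $r_0>0$ such that $P_\al$ has distinct positive roots $\mu_1,\ldots,\mu_k$ for all $\al$ in the ball ${\cal B}=\{\|\al-\al_0\|\le2r_0\}$. For $\al\in{\cal B}$, define vectors $\bb_i$ and scalars $\kappa_i$ by
\[
\sum_{j=1}^k b_{ij}z^j = z\prod_{l\ne i}(1-\mu_lz), \qquad \kappa_i=\mu_i^\nu\prod_{l\ne i}(1-\mu_i/\mu_l).
\]
These depend smoothly on $\al$. The $\bb_i$ form a basis of $\RR^k$, and $b_{ik}$ and $\kappa_i$ are nonzero. The excitation of the $i$th mode is measured by
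\begin{equation} \label{eq:Z}
Z_i=\lambda\sum_{t=1}^{n-k}(\lambda\mu_i)^{1-t}w_t, \qquad \omega_i=s\lambda^\nu Z_i .
\end{equation}
The following lemma shows that a weak mode can be recognized from the statistics $u$ and $\Sig$.

\begin{lemma} \label{le:weak}
Let $c_1$ be a sufficiently small constant and $c_2$ a sufficiently large one. For $\al\in{\cal B}$, let
\[
\Omega=\{\w:\|\w\|\le2\log\lambda,\ 1\le u\le2\}, \qquad \Omega_i=\{\w\in\Omega: c_1\le|\omega_i|\le c_2\}.
\]
Then, the sets $\Omega_i$ are disjoint, and their union contains every $\w\in\Omega$ for which $1\le s^{-2}\tr\Sig\le2$. On $\Omega_i$,
\begin{equation} \label{eq:weak}
s^{-2}\Sig=\frac{\bb_i\bb_i^T}{(\kappa_i\omega_i)^2}+\tO(s), \qquad \hat\al=\al+\tO(s), \qquad w_2=-\mu_iu+\tO(s).
\end{equation}
The derivatives of the three remainders with respect to $\al$, at fixed $(u,\omega_i,w_3,\ldots,w_n)$, are also $\tO(s)$.
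\end{lemma}

\begin{proof}
On $\Omega$ we have $Z_i=u+w_2/\mu_i+\tO(1/\lambda)$, so that
\[
\mu_iZ_i-\mu_jZ_j=(\mu_i-\mu_j)u+\tO(1/\lambda).
\]
Number the modes so that $|Z_1|$ is smallest. It follows that $|Z_j|\ge c$ for $j\ge2$. Since $Z_i=O(\lambda^{-3/4})$ on $\Omega_i$, the sets $\Omega_i$ are disjoint.

The system is initially at rest, so $\X_\lambda\bb_i$ is the result of passing $\w$ through the filter $\lambda z/(1-\lambda\mu_iz)$. Thus
\begin{equation} \label{eq:columns}
(\X_\lambda\bb_i)_t=\lambda\sum_{l<t}(\lambda\mu_i)^{t-1-l}w_l=(\lambda\mu_i)^{t-2}Z_i+\tO(\max(1,\lambda^{t-m})).
\end{equation}
We use the strong modes to eliminate the last $k-1$ rows. Let $\B=[\bb_2,\ldots,\bb_k]$, and let $\bL$ consist of rows $m+1,\ldots,n$ of $\X_\lambda\B$. (Both matrices are empty if $k=1$.) By \eqref{eq:columns},
\[
\bL=\diag(\lambda^{t-2})\,(\V+\tO(1/\lambda))\,\diag(Z_j), \qquad \V=(\mu_j^{t-2})_{t>m,\ j\ge2}.
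\]
The Vandermonde matrix $\V$ has a bounded inverse, so $\bL^{-1}=O(\lambda^{-\nu-1})$. The first $m$ rows of $\X_\lambda\B$ are $\tO(\lambda^\nu)$, and therefore
\begin{equation} \label{eq:strong}
\X_\lambda\B\bL^{-1}=[\be_{m+1},\ldots,\be_n]+\tO(1/\lambda).
\end{equation}

Next, choose $\bbeta=(\beta_2,\ldots,\beta_k)^T$ so that the last $k-1$ entries of $\X_\lambda(\bb_1-\B\bbeta)$ vanish. By \eqref{eq:columns},
\begin{equation} \label{eq:beta}
Z_j\beta_j=Z_1\theta_j+\tO(|Z_1|/\lambda+\lambda^{-\nu}),
\end{equation}
where the $\theta_j$ solve $\sum_{j\ge2}\theta_j\mu_j^{\nu+l}=\mu_1^{\nu+l}$ for $l=1,\ldots,k-1$. In particular, $\bbeta=O(1)$. Combining these equations with the coefficients of the polynomial $\prod_{j\ge2}(1-x/\mu_j)$ shows that $\mu_1^\nu-\sum_{j\ge2}\theta_j\mu_j^\nu=\kappa_1$. Substituting \eqref{eq:beta} into rows $t\le m$ of \eqref{eq:columns}, we obtain
\begin{equation} \label{eq:soft}
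s\X_\lambda(\bb_1-\B\bbeta)=\kappa_1\omega_1\be_m+\tO(s+|\omega_1|/\lambda).
\end{equation}

Let $\T=[s(\bb_1-\B\bbeta),\ \B\bL^{-1}]$ and $\U=\X_\lambda\T$. The matrix $\T$ is invertible, the columns of $\U$ are given by \eqref{eq:soft} and \eqref{eq:strong}, and
\begin{equation} \label{eq:TU}
\Sig=\T(\U^T\U)^{-1}\T^T, \qquad \hat\al-\al=\T(\U^T\U)^{-1}\U^T\w .
\end{equation}
For any nonzero vector $\bv$, we have $\tr\Sig\ge\|\bv\|^2/\|\X_\lambda\bv\|^2$. Since $\|\bb_1-\B\bbeta\|\ge c$, \eqref{eq:soft} implies
\[
s^{-2}\tr\Sig\ge c/(|\omega_1|+\tO(s))^2 .
\]
Hence $s^{-2}\tr\Sig\le2$ forces $|\omega_1|\ge c_1$. In that case, dividing the first column of $\U$ by $\kappa_1\omega_1$ gives the matrix $[\be_m,\ldots,\be_n]+\tO(s)$. It follows from \eqref{eq:TU} that
\[
s^{-2}\tr\Sig\le C/\omega_1^2+Cs^{-2}\lambda^{-4}.
\]
Hence $s^{-2}\tr\Sig\ge1$ forces $|\omega_1|\le c_2$.

On $\Omega_1$, \eqref{eq:beta} gives $\bbeta=\tO(s)$. Therefore
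\[
s^{-1}\T=[\bb_1,{\bf 0}]+\tO(s), \qquad \U=[\kappa_1\omega_1\be_m,\be_{m+1},\ldots,\be_n]+\tO(s).
\]
The first two statements in \eqref{eq:weak} now follow from \eqref{eq:TU}. The third is obtained by solving \eqref{eq:Z} for $w_2$:
\begin{equation} \label{eq:w2}
w_2=\mu_1\Bigl(\frac{\omega_1}{s\lambda^\nu}-u-\lambda\sum_{t=3}^{n-k}(\lambda\mu_1)^{1-t}w_t\Bigr).
\end{equation}

Finally, we differentiate with $(u,\omega_1,w_3,\ldots,w_n)$ fixed. Then $Z_1$ is fixed, and by \eqref{eq:w2}, $w_2$ and the $Z_j$ have bounded derivatives. The remainders in \eqref{eq:columns} and \eqref{eq:w2} are explicit finite sums, in which differentiation does not change any power of $\lambda$. All later quantities are formed from these by sums, products, and the bounded inverses of $Z_j$ ($j\ge2$), $\V+\tO(1/\lambda)$ and $\U^T\U$. By the product rule, the derivative of each remainder obeys the same bound as the remainder itself.
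\end{proof}

We can now define the main correction. Let $\chi\ge0$ be a smooth, nonzero function supported in $(1,2)$, and define the bounded statistics
\[
\bd=s^{-2}\Sig\be_k\,{\bf 1}\{\tr\Sig\le2s^2\}, \qquad \bH=\chi(u)\,\chi(s^{-2}\tr\Sig)\,\bd\bd^T .
\]
As we will see, the mean of $\bH/p$ is close to
\begin{equation} \label{eq:Gamma}
\Gam(\al)=\sum_{i=1}^k\mu_ib_{ik}^2\,\bb_i\bb_i^T\iint\chi(u)\,\chi\Bigl(\frac{\|\bb_i\|^2}{(\kappa_i\omega)^2}\Bigr)\frac{\phi(0)\phi(\mu_iu)}{(\kappa_i\omega)^4}\,du\,d\omega .
\end{equation}
This matrix is smooth and positive definite on ${\cal B}$. We choose $c_1$ and $c_2$ so that the integrands in \eqref{eq:Gamma} vanish outside $c_1\le|\omega|\le c_2$.

Given a $C^2$ vector field $\bv$ supported in $\{\|\al-\al_0\|\le r_0\}$, extend $\Gam^{-1}\bv$ by zero and set
\begin{equation} \label{eq:g1}
\bg_\lambda^{(1)}=\D_\lambda\bh, \qquad \bh=p^{-1}\bH\,(\Gam^{-1}\bv)(\hat\al).
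\end{equation}
Let $[\bv]_\al$ be the largest magnitude of $\bv$ and its first two derivatives within distance $\lambda^{-1/8}$ of $\al$.

\begin{proposition} \label{pr:main}
Under the conditions of Theorem~\ref{th:dom}, for all $\al\in\RR^k$ and up to negligible terms,
\begin{equation}
|I(\bg_\lambda^{(1)})-\dv\bv(\al)|\le C\lambda^{-1/5}[\bv]_\al, \qquad N(\bg_\lambda^{(1)})\le C\lambda^{Q-1/4}[\bv]_\al^2 .
\end{equation}
\end{proposition}

\begin{proof}
When $\bH\ne{\bf 0}$, we have $\|\bd\|\le2$, $\|\X_\lambda\bd\|^2\le2s^{-2}$, and $\bS\D_\lambda\bd=s^{-2}\lambda^{-k}\be_k$. Thus, for either loss,
\begin{equation} \label{eq:cost}
\|\bS\bg_\lambda^{(1)}\|_{\W^{-1}}^2\le Cp^{-2}s^{-4}\lambda^{-q}\,\|\bv(\hat\al)\|^2\,{\bf 1}\{\bH\ne{\bf 0}\}.
\end{equation}
This quantity and $\|\X_\lambda\bh\|$ are bounded by a power of $\lambda$. Furthermore, $\bH\ne{\bf 0}$ implies $\|\hat\al-\al\|\le2s\|\w\|$. If $\al\notin{\cal B}$, then $\bh\ne{\bf 0}$ requires $\|\w\|\ge c\jal/s$, and so $I$ and $N$ are negligible. We may therefore assume $\al\in{\cal B}$, in which case the event $\|\w\|\ge\log\lambda$ contributes negligibly.

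On $\Omega_i$, change variables from $(w_1,w_2)$ to $(u,\omega_i)$. By \eqref{eq:w2},
\begin{equation} \label{eq:jac}
dw_1\,dw_2=p\,\mu_i\,du\,d\omega_i .
\end{equation}
Hence each $\Omega_i$ has probability at most $Cp$. By Lemma~\ref{le:weak} and \eqref{eq:cost}, $N(\bg_\lambda^{(1)})$ is at most $Cp^{-1}s^{-4}\lambda^{-q}[\bv]_\al^2$ plus a negligible term. Since $n\le n_*-1$,
\[
p^{-1}s^{-4}\lambda^{-q}=\lambda^{n-k-q+3/4}\le\lambda^{Q-1/4},
\]
which proves the second bound.

For the first bound, let $\zeta(\w)\in[0,1]$ be a smooth function with gradient bounded by $C$, equal to one for $\|\w\|\le\log\lambda$ and to zero for $\|\w\|\ge2\log\lambda$. Writing $\w=\y-\X_\lambda\al$ and differentiating under the integral over $\y$, we have
\[
\dv_\al E_\ba\{\zeta\bh\}=E_\ba\{(\zeta\w-\nabla\zeta)^T\X_\lambda\bh\},
\]
which differs negligibly from $I(\bg_\lambda^{(1)})$.

On the other hand, Lemma~\ref{le:weak} and \eqref{eq:jac} give
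\[
E_\ba\{\zeta\bh\}=\sum_{i=1}^kE\left\{\iint\zeta\,\mu_i\,\phi(u/\lambda)\,\phi(w_2)\,\bH\,(\Gam^{-1}\bv)(\hat\al)\,du\,d\omega_i\right\}.
\]
Here the expectation is over $w_3,\ldots,w_n$, and the domain of integration is $1\le u\le2$, $c_1\le|\omega_i|\le c_2$, which does not depend on $\al$. We now use three approximations, each of which also holds for first derivatives in $\al$:
\begin{enumerate}
\item By \eqref{eq:weak}, $\mu_i\phi(u/\lambda)\phi(w_2)\bH$ equals the $i$th integrand of \eqref{eq:Gamma}, including its prefactor, up to $\tO(s)$.
\item By \eqref{eq:weak}, $(\Gam^{-1}\bv)(\hat\al)=(\Gam^{-1}\bv)(\al)+\tO(s)[\bv]_\al$.
\item By \eqref{eq:w2}, $\zeta=1$ unless $\|(w_3,\ldots,w_n)\|\ge\frac12\log\lambda$, an event of negligible probability.
\end{enumerate}
Thus $E_\ba\{\zeta\bh\}$ and its first derivatives agree with those of $\Gam\Gam^{-1}\bv=\bv$, up to $\tO(s)[\bv]_\al$ and negligible terms. Since $\tO(s)\le C\lambda^{-1/5}$, the proof is complete.
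\end{proof}

The negligible terms in Proposition~\ref{pr:main} have unknown sign, and they are present for all $\al$. The second correction is designed to outweigh them. Let $M=4n+2$ and
\[
\bv_2(\al)=\frac{\al-\al_0}{(r_0^2/16+\|\al-\al_0\|^2)^{M/2}}.
\]
When $|y_1|\ge1$, define a rough estimate $\check\al$ from the first $k+1$ samples by
\[
A_{\check\al}(z)\sum_{t=1}^{k+1}y_t(z/\lambda)^{t-1}=y_1 \pmod{z^{k+1}},
\]
and set
\begin{equation} \label{eq:g2}
\bg_\lambda^{(2)}=\frac{{\bf 1}\{|y_1|\ge1\}}{\mathrm{Pr}\{|w_1|\ge1\}}\,\D_\lambda\bv_2(\check\al).
\end{equation}

\begin{proposition} \label{pr:rough}
Under the conditions of Theorem~\ref{th:dom}, uniformly in $\al\in\RR^k$ as $\lambda\to\infty$,
\begin{equation}
I(\bg_\lambda^{(2)})=\dv\bv_2(\al)+o(1)\jal^{-M}, \qquad N(\bg_\lambda^{(2)})\le C\lambda^{kM}\jal^{-M}.
\end{equation}
\end{proposition}

\begin{proof}
It follows from \eqref{eq:model} that
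\[
A_{\check\al}(z)\sum_{t=1}^{k+1}\frac{w_t}{w_1}(z/\lambda)^{t-1}=A_\al(z)\pmod{z^{k+1}}.
\]
On the event $|w_1|\ge1$, this has two consequences. First, $\jal\le C\langle\w\rangle\langle\check\al\rangle$. Second, $\check\al={\bf F}\al+{\boldsymbol f}$, where ${\bf F}$ and ${\boldsymbol f}$ depend only on $\w$ and $\lambda$, and $\|{\bf F}-\I\|+\|{\boldsymbol f}\|\le C\langle\w\rangle^k/\lambda$. By \eqref{eq:score},
\[
I(\bg_\lambda^{(2)})=E\{\tr(\bv_2'(\check\al){\bf F})\mid|w_1|\ge1\},
\]
where $\bv_2'$ is the Jacobian matrix of $\bv_2$.

The derivatives of $\bv_2$ of order $j$ are $O(\jal^{1-M-j})$. Thus, for $\|\w\|\le\log\lambda$, the trace equals $\dv\bv_2(\al)+\tO(1/\lambda)\jal^{-M}$. For all $\w$, it is bounded by $C\langle\w\rangle^{M+k}\jal^{-M}$. This proves the first claim.

For the second claim, \eqref{eq:model} implies $\|\X\|\le C(\lambda^k\jal)^n\|\w\|$. Consequently,
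\[
\|\bS\bg_\lambda^{(2)}\|^2_{\W^{-1}}\le(1+\|\X\|)^4\|\bg_\lambda^{(2)}\|^2\le C\lambda^{4kn+2k}\jal^{4n+2-2M}\langle\w\rangle^{2M+2}.
\]
Taking expectations completes the proof.
\end{proof}

\subsection{Dominance}

We now combine the two corrections and integrate over all large scales.

\begin{proof}[Proof of Theorem~\ref{th:dom}]
Write $r=\|\al-\al_0\|$ and $\psi=(r_0^2-r^2)_+$. Let $\eta\ge0$ be a smooth function equal to one for $r\le r_0/4$ and to zero for $r\ge r_0/2$. Choose an integer $J\ge8kM$ such that $(J+1)r_0^2/8\ge kr_0^2+1$, and define
\[
\bv_0(\al)=-\eta(\al)\,(\alpha_1,2\alpha_2,\ldots,k\alpha_k)^T, \qquad \bv_1(\al)=\psi^{J+1}(\al-\al_0).
\]
The field $\bv_0$ shrinks all poles toward the origin. Direct differentiation gives
\[
\dv\bv_1=\psi^J\,[k\psi-2(J+1)r^2], \qquad \dv\bv_2=\frac{kr_0^2/16-(M-k)r^2}{(r_0^2/16+r^2)^{M/2+1}}.
\]
Considering $r\le r_0/4$ and $r\ge r_0/4$ separately, we find positive constants $C_0$ and $c_0$ such that
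\begin{equation} \label{eq:divs}
\dv\bv_1\le C_0\eta-\psi^J, \qquad \dv\bv_2\le C_0\eta-c_0\jal^{-M}.
\end{equation}

Let $\bg_\lambda^{(1)}$ be given by \eqref{eq:g1} with $\bv=\bv_0+\bv_1/(16C_0)$, and define
\[
\bg_\lambda=\bg_\lambda^{(1)}+\lambda^{-J/8}\bg_\lambda^{(2)}, \qquad \Psi_\lambda(\al)=\psi^J+\lambda^{-J/8}\jal^{-M}.
\]
The quantity $[\bv]_\al$ vanishes outside ${\cal B}$, and is at most $C(\psi+\lambda^{-1/8})^{J-1}$ on ${\cal B}$. Hence
\[
\lambda^{-1/5}[\bv]_\al\le C\lambda^{1/8-1/5}\Psi_\lambda, \qquad [\bv]_\al^2\le C\Psi_\lambda .
\]
Negligible terms are also $o(1)\Psi_\lambda$. Thus, Propositions \ref{pr:main} and \ref{pr:rough}, together with \eqref{eq:divs} and $J\ge8kM$, show that for all large $\lambda$ and all $\al$,
\begin{equation} \label{eq:scale}
I(\bg_\lambda)\le\dv\bv_0+\eta/8-c\Psi_\lambda, \qquad N(\bg_\lambda)\le C\lambda^{Q-1/4}\Psi_\lambda .
\end{equation}

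Let $\pi(d\lambda)=\lambda^{1/8-Q}\,d\lambda/\lambda$. For a large constant $\Lambda$, our estimator is
\begin{equation} \label{eq:final}
\ha=\als+\W^{-1}\bS\bg, \qquad \bg=\int_\Lambda^\infty\bg_\lambda\,\pi(d\lambda).
\end{equation}
Define $\Phi(\ba)=\int_\Lambda^\infty\Psi_\lambda(\D_\lambda^{-1}\ba)\,\pi(d\lambda)$, which is finite and strictly positive. By the Cauchy--Schwarz inequality and \eqref{eq:scale},
\[
E_\ba\left\{\Bigl(\int_\Lambda^\infty\|\bS\bg_\lambda\|_{\W^{-1}}\,\pi(d\lambda)\Bigr)^2\right\}\le8\Lambda^{-1/8}\int_\Lambda^\infty\lambda^{1/4-Q}N(\bg_\lambda)\,\pi(d\lambda)\le C\Lambda^{-1/8}\Phi(\ba).
\]
Thus the integral in \eqref{eq:final} converges almost surely, and $N(\bg)\le C\Lambda^{-1/8}\Phi(\ba)$.

Fix $\ba$ with $R(\als,\ba)<\infty$. Since $|\w^T\X\bg_\lambda|\le\|\als-\ba\|_\W\|\bS\bg_\lambda\|_{\W^{-1}}$, Fubini's theorem gives $I(\bg)=\int_\Lambda^\infty I(\bg_\lambda)\,\pi(d\lambda)$. Along the curve $\al=\D_\lambda^{-1}\ba$, we have $\dv\bv_0=-Q\eta+\lambda\,d\eta/d\lambda$. Therefore
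\[
\int_\Lambda^\infty(\dv\bv_0+\eta/8)\,\pi(d\lambda)=\int_\Lambda^\infty\frac{d}{d\lambda}\bigl(\lambda^{1/8-Q}\eta\bigr)\,d\lambda=-\Lambda^{1/8-Q}\eta(\D_\Lambda^{-1}\ba)\le0,
\]
and \eqref{eq:scale} yields $I(\bg)\le-c\Phi(\ba)$. Substituting into \eqref{eq:diff}, we conclude that
\[
R(\ha,\ba)-R(\als,\ba)\le-(2c-C\Lambda^{-1/8})\,\Phi(\ba).
\]
The constants $c$ and $C$ depend on neither $\ba$ nor $\Lambda$. Hence one sufficiently large $\Lambda$ makes the right side negative for all such $\ba$.
\end{proof}

\section{Implications for Shrinkage Methods}
\label{se:stein}

The proof of Theorem~\ref{th:adm} uses models with arbitrarily large poles, which are of little practical concern. One might therefore hope for a worthwhile improvement on LS once such models are excluded. The following theorem shows that, for long records, mildly unstable models already rule this out.

\begin{theorem} \label{th:bounded}
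Suppose $n>n_*$ and $e^{1/n}\le r\le2$, and let the initial values be arbitrary. If $R(\ha,\ba)\le R(\als,\ba)$ whenever $\rho(\ba)\le r$, then
\begin{equation} \label{eq:bounded}
\int_{\rho(\ba)\le1}[R(\als,\ba)-R(\ha,\ba)]\,d\ba\le Cn^6r^{-n},
\end{equation}
where $C$ depends only on $k$.
\end{theorem}

\begin{proof}
Let $r_1=re^{-1/n}\ge1$ and $f(\ba)=\min(1,(n\log(r/\rho))_+)$. Then $f=1$ for $\rho\le r_1$ and $f=0$ for $\rho\ge r$. By Lemma~\ref{le:eaton}, the left side of \eqref{eq:bounded} is at most ${\cal E}(f)$. When $\tilde\rho\le\rho$, the difference $|f(\ba)-f(\ta)|$ is at most $n\Delta$, and it vanishes unless $\rho>r_1$. Thus, \eqref{eq:energy} and Proposition~\ref{pr:jump} give
\[
{\cal E}(f)\le Cn^6\int_{r_1}^\infty x^{n_*-n}(1+\log x)\,\frac{dx}{x}\le Cn^6r_1^{n_*-n}\le Cn^6r^{-n}. \qedhere
\]
\end{proof}

This result can be compared with the local asymptotic theory of shrinkage. Suppose that, for each $n$, an estimator lowers the prediction risk by a fixed amount on a ball of radius $n^{-1/2}$ around a stable target model. This is the type of gain that a James--Stein rule is designed to achieve. If the estimator is also no worse than LS on $\{\rho\le r\}$, then the left side of \eqref{eq:bounded} is at least $cn^{-k/2}$. For large $n$, this is impossible when $r=n^{(7+k/2)/n}$. The estimator must therefore be worse than LS for some model whose poles all have modulus at most $1+O(n^{-1}\log n)$.

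\section{Discussion}
\label{se:discuss}

With fixed regressors, the admissibility of LS is decided by the number of coefficients alone. Theorems \ref{th:adm} and \ref{th:dom} show that this rule fails for autoregression in both directions. Under prediction loss, LS is admissible for an AR(12) model with $90$ or more samples. On the other hand, it is inadmissible for an AR(2) model started at rest and observed for four samples. Inadmissibility below the usual dimension also occurs in Brown's ancillarity paradox \cite{brown90}, where it likewise arises from averaging over a random design.

The two theorems differ in scope. Theorem~\ref{th:adm} holds for all initial values, whether or not the variance is known. Theorem~\ref{th:dom} uses zero initial values and a known variance. It shows that $n_*$ is the best threshold valid for all initial values, but a smaller one may apply to particular nonzero values, or when the variance is unknown. Furthermore, the estimator \eqref{eq:final} serves to locate the threshold, and we make no claim that its gain is large enough for practical use.

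Our results also do not imply that shrinkage is unhelpful in time series. They show that, on long records, its benefit for some models is paid for at others. In addition, all three theorems allow poles outside the unit circle. If the model is known to be stable, then the parameter set is bounded, and this prior knowledge can itself be used to improve on LS\@.

\section{Conclusion}

We have shown that Stein's phenomenon in Gaussian autoregression is confined to short records. The LS estimator becomes admissible at $k(k+3)/2$ samples under prediction loss, and at $k(k+7)/2$ samples under squared error. For a system initially at rest, both values are exact. They arise from a balance between the volume of the set of models with large poles and the probability that such a pole goes unexcited. Determining the corresponding thresholds for vector autoregressions, and for models with exogenous inputs, is left for future work.

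\end{document}
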